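\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,enumitem,amsmath,amsthm,amssymb,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\alph*),leftmargin=*,itemsep=0em}

\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\Str}{\mathcal S_{<\infty}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
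\newenvironment{thm-intro}[1]{\renewcommand\thethmintro{#1}\thmintro}{\endthmintro}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Shapes of $\infty$-topoi,\\ left-exact monads,\\ and the cobar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which pro-spaces are shapes of $\infty$-topoi.
We prove that a simply connected pointed pro-space is weakly equivalent to the shape of a pointed $\infty$-topos if and only if the functor it corepresents on truncated spaces has the structure of an augmented monad.
We deduce that these shapes are stable under localization at sets of primes, and we determine the realizable towers of mod $p$ Eilenberg--Mac Lane spaces.
In particular, there are pro-spaces of any connectivity which are not shapes.
\end{abstract}

\setcounter{tocdepth}{2}
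\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Shape theory attaches to a geometric object an inverse system of homotopy types.
It was developed for compact spaces by Borsuk and for schemes by Artin and Mazur~\cite{AM}.
To\"en and Vezzosi~\cite{TV} and Lurie~\cite[7.1.6]{HTT} found a common definition.
A pro-space $X=\{X_i\}$ amounts to an accessible left-exact endofunctor of the $\infty$-category $\cS$ of spaces,
\[
T_X(K)=\colim_i\Map(X_i,K),
\]
and the shape of an $\infty$-topos is the functor $\Gamma_*\Gamma^*$ of global sections of constant sheaves.

This paper is about the realization problem: which pro-spaces are shapes?
The known realization results rest on finiteness conditions.
A space $X$ is the shape of $\cS_{/X}$.
A tower of finite complexes is the shape of its inverse limit, by the continuity theorems of Hoyois~\cite[Prop.~2.11]{Hoyois:Galois} and Lehner~\cite{Lehner}.
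Profinite spaces embed into $\infty$-topoi~\cite[E.2]{SAG}.
A complete answer exists in dimension zero, where Johnstone proved that every left-exact monad on the category of sets comes from a locale (\cite[\S2]{Johnstone}, see also~\cite{Garner}).
Thus a pro-set is the pro-set of components of a topos exactly when its functor is a monad.
To our knowledge, no criterion was available in higher dimensions, and it was not known whether every simply connected pro-space is a shape.

Our main result is that the monad structure is the only obstruction for simply connected pointed pro-spaces.
As in \'etale homotopy theory, we work up to weak equivalence, that is, we evaluate $T_X$ only on truncated spaces.
A base point of $X$ is a natural transformation $T_X\to\id$.

\begin{thm-intro}{\ref{thm:main}}[Realization of shapes]
For a simply connected pointed pro-space $X$, the following conditions are equivalent:
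\begin{enumerate}
\item $X$ is weakly equivalent to the shape of a pointed $\infty$-topos;
\item the restriction of $T_X$ to truncated spaces has a monad structure for which the base point $T_X\to\id$ is a morphism of monads.
\end{enumerate}
\end{thm-intro}

No finiteness or countability is assumed.
The difficulty is to build a topos from a monad $T$, since the $T$-algebras need not form one.
We consider instead the cosimplicial pro-space defined by the iterates $T^s$.
Its totalization, a cobar construction in the sense of Adams~\cite{Adams}, is a left-exact \emph{comonad}, and its coalgebras form a topos.
To compute the shape of this topos, we prove a convergence theorem for the cohomology of cosimplicial pro-spaces (Theorem~\ref{thm:convergence}).

\medskip
The criterion lets us perform on shapes some operations which have no evident meaning for topoi.

\begin{thm-intro}{\ref{thm:localization}}[Localization of shapes]
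Let $R$ be a subring of $\mathbb Q$.
If the shape $X$ of a pointed $\infty$-topos is simply connected, then its levelwise localization $X_R$ is weakly equivalent to the shape of a pointed $\infty$-topos.
\end{thm-intro}

We also show that the condition is very restrictive, whatever the connectivity.

\begin{thm-intro}{\ref{thm:towers}}[Eilenberg--Mac Lane towers]
Let $V$ be a tower of $\FF_p$-vector spaces and $n\geq2$.
Then $K(V,n)$ is weakly equivalent to the shape of an $\infty$-topos if and only if $V$ is pro-isomorphic to a constant tower or to a tower of finite vector spaces.
\end{thm-intro}
\noindent It follows that shapes are stable neither under products nor under Postnikov truncations (\ref{ex:products}).
The cases of the realization problem that we do not treat are listed in Remark~\ref{rem:limits}.

\section{Pro-spaces}

\paragraph{Vocabulary conventions}
From now on, \emph{category} means $\infty$-category and \emph{topos} means $\infty$-topos, as in~\cite{HTT}.
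A functor is \emph{lex} if it preserves finite limits.
We write $\Str\subset\cS$ for the full subcategory of truncated spaces; it is preserved by every lex endofunctor.
A spectrum is in $\Sp_{\leq k}$ if its homotopy groups vanish above $k$, and is \emph{$k$-connective} if they vanish below $k$.
It is \emph{bounded above} if it is in some $\Sp_{\leq k}$.
Each $\Sp_{\leq k}$ is stable under extensions and filtered colimits.

The colimit of a simplicial object is denoted $|Y_\bullet|$, and the limit of a cosimplicial object $\Tot Y^\bullet$.
If $Y_\bullet$ is a simplicial spectrum, its \emph{normalized term} $N_sY$ is the total cofiber of the $s$-cube of degeneracies ending at $Y_s$.
The skeletal filtration of $|Y_\bullet|$ starts with $Y_0$ and has successive cofibers $\Sigma^sN_sY$.

\subsection{Pro-spaces as lex functors}

Let $\Lex$ be the category of accessible lex endofunctors of $\cS$.
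The assignment $X\mapsto T_X$ is an equivalence $\Pro(\cS)\simeq\Lex^{op}$.
Composition of functors gives the monoidal structure called the substitution tensor in~\cite{Lehner}.
Its unit $\id$ corresponds to the terminal pro-space, so there is a unique transformation $\id\to T_X$.

We use the following standard facts (\cite[5.3.5, 7.1.6]{HTT}, \cite[A.8.1]{SAG}).
The category $\Pro(\cS)$ has small limits, and its cofiltered limits correspond to pointwise filtered colimits of functors.
A diagram indexed by a finite poset has a level representation, and its limit is computed levelwise.
The same holds for pointed pro-spaces and pro-spectra.

A map $X\to Y$ is a \emph{weak equivalence} if $T_Y\to T_X$ is invertible on $\Str$.
These are the $\natural$-isomorphisms of~\cite{AM}.
Two pro-spaces are \emph{weakly equivalent} if their functors have isomorphic restrictions to $\Str$.
For pointed pro-spaces we ask for an isomorphism over $\id$.
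An \emph{augmentation} of a monad $T$ is a morphism of monads $T\to\id$.

\begin{lemma}[Reflection of coalgebras]
\label{lem:reflection}
Let $\cV$ be a monoidal category, and $\cV_0$ a reflective full subcategory containing the unit and stable under the monoidal product.
If $N$ is a coalgebra in $\cV$, its reflection $M$ has a coalgebra structure for which $N\to M$ is a morphism of coalgebras.
\end{lemma}
\begin{proof}
The inclusion $\cV_0^{op}\subset\cV^{op}$ is monoidal and has a right adjoint.
Such an adjunction lifts to the categories of algebras~\cite[7.3.2.7, 7.3.2.13]{HA}.
\end{proof}

\begin{lemma}
\label{lem:lex-reflective}
The category $\Lex$ is reflective in the category of accessible endofunctors of $\cS$.
\end{lemma}
\begin{proof}
An accessible functor is a small colimit of functors $\Map(Z_j,-)$.
Its reflection corresponds to the limit of the $Z_j$ in $\Pro(\cS)$.
\end{proof}

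\begin{lemma}[Extension of monads]
\label{lem:extension}
Let $X$ be a pointed pro-space such that the restriction of $T_X\to\id$ to $\Str$ underlies an augmented monad.
Then $X$ is weakly equivalent to a pointed pro-space $X'$ such that $T_{X'}\to\id$ underlies an augmented monad on $\cS$.
\end{lemma}
\begin{proof}
Let $T$ be the given monad on $\Str$.
It induces an augmented monad $\Pro(T)$ on $\Pro(\Str)$.
The functor $\tau:K\mapsto\{\tau_{\leq n}K\}$ is left adjoint to $\lim:\Pro(\Str)\to\cS$, and the unit $\id\to\lim\circ\,\tau$ is invertible.
Hence
\[
T'=\lim\circ\,\Pro(T)\circ\tau,\qquad T'(K)=\lim_nT_X(\tau_{\leq n}K),
\]
is an augmented monad on $\cS$ which agrees with $T$ on $\Str$.
It is accessible, being a small limit of accessible functors.

Since $\lim$ and $\Pro(T)$ are lex, it remains to see that $\tau$ preserves pullbacks.
Let $P=A\times_BC$ and $P_n=\tau_{\leq n}A\times_{\tau_{\leq n}B}\tau_{\leq n}C$.
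The fibers of $P\to P_n$ are $(n-1)$-connected.
So $\Map(P_n,K)\simeq\Map(P,K)$ when $K$ is $m$-truncated and $n>m$, which gives $\tau P\simeq\{P_n\}$.
\end{proof}

\subsection{Connectivity and cohomology}

\begin{lemma}
\label{lem:connected}
For a pointed pro-space $X$ and $n\geq0$, the following conditions are equivalent:
\begin{enumerate}
\item $K\to T_XK$ is invertible for every $n$-truncated space $K$;
\item the levelwise $n$-connected cover of $X$ maps isomorphically to $X$;
\item the pro-objects $\pi_kX$ are trivial for $k\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (a) says that the levelwise truncation $\tau_{\leq n}X$ is terminal.
The cover is the fiber of $X\to\tau_{\leq n}X$, so (a) implies (b).
Clearly (b) implies (c).
If (c) holds, we may assume by induction that $X$ is levelwise $(n-1)$-connected.
Then $\tau_{\leq n}X=K(\pi_nX,n)$ is terminal.
\end{proof}

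Such a pro-space is called \emph{$n$-connected}, and \emph{simply connected} if $n=1$.

For a pro-spectrum $D=\{D_i\}$ and a spectrum $A$, we put $C(D;A)=\colim_i\map(D_i,A)$, where $\map$ is the mapping spectrum.
For a pro-space $X$, we put $C(X;A)=C(\Sigma^\infty_+X;A)$.
This is also the spectrum obtained by applying $T_X$ to the spaces of $A$, so we may write it $T_XA$.
Both constructions take cofiltered limits to filtered colimits.

A pro-spectrum $D$ is \emph{$k$-connective} if it is isomorphic to a system of $k$-connective spectra.
Equivalently,
\begin{equation}
\label{eq:connective}
C(D;A)\in\Sp_{\leq-k}\quad\text{for all }A\in\Sp_{\leq0}.
\end{equation}
Indeed, \eqref{eq:connective} says that the levelwise truncation $\tau_{\leq k-1}D$ corepresents the trivial functor on $\Sp_{\leq k-1}$, hence is zero.
The product $D\otimes D'=\{D_i\otimes D'_j\}$ is exact in each variable and adds connectivities.
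The functor $\Sigma^\infty_+$ takes products of pro-spaces to $\otimes$.

\begin{lemma}
\label{lem:basic}
Let $F\to E\to B$ be a fiber sequence of pointed pro-spaces, with $B$ simply connected.
\begin{enumerate}
\item If $F$ is simply connected, so is $E$.
\item If $E$ is simply connected and the fiber of $\Sigma^\infty E\to\Sigma^\infty B$ is $2$-connective, then $F$ is simply connected.
\item If $\Sigma^\infty B$ is $(n+1)$-connective, then $B$ is $n$-connected.
\item If $E$ is simply connected and $C(B;A)\to C(E;A)$ is invertible for all bounded above $A$, then $E\to B$ is a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a level representation of $E\to B$.
By Lemma~\ref{lem:connected} we may pull back to the simply connected covers of the $B_i$, and so assume that the $B_i$ are simply connected.
When $E$ is simply connected, we may further replace the $E_i$ by their simply connected covers.
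Let $F_i$ be the fibers.

\smallskip\noindent
(a) The maps $\pi_kF_i\to\pi_kE_i$ are onto for $k=0,1$.

\smallskip\noindent
(b) The $F_i$ are connected, and by the Hurewicz theorem $\pi_1F_i$ is the cokernel of $\pi_2\Sigma^\infty E_i\to\pi_2\Sigma^\infty B_i$.
This cokernel embeds in $\pi_1$ of the fiber of $\Sigma^\infty E_i\to\Sigma^\infty B_i$, so it is pro-trivial.

\smallskip\noindent
(c) Suppose that $B$ is $(k-1)$-connected with $2\leq k\leq n$.
We may assume this holds levelwise, and then $\pi_kB=\pi_k\Sigma^\infty B$ is pro-trivial.

\smallskip\noindent
(d) The transformation $T_B\to T_E$ of lex functors is invertible on Eilenberg--Mac Lane spaces of abelian groups.
By induction on the Postnikov tower, it is invertible on simply connected truncated spaces.
For any truncated $K$, both $T_BK$ and $T_EK$ lie over $\tau_{\leq1}K$, which is fixed by the two functors.
Their fibers over a point are $T_BK'$ and $T_EK'$, where $K'$ is the corresponding fiber of $K\to\tau_{\leq1}K$.
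This space is truncated and simply connected.
\end{proof}

\subsection{Shapes and comonads}

For a topos $\cE$, let $\Gamma^*:\cS\rightleftarrows\cE:\Gamma_*$ be the constant sheaf and global section functors.
The \emph{shape} of $\cE$ is the pro-space with functor $\Gamma_*\Gamma^*$.
This functor is a monad.
A point $p$ of $\cE$ gives the augmentation
\[
\Gamma_*\Gamma^*\longrightarrow\Gamma_*p_*p^*\Gamma^*=\id,
\]
which is the base point of the shape.
All our topoi will come from the following known result.

\begin{lemma}[{\cite[Examples 6 and 8(3)]{Hoyois:loci}}]
\label{lem:coalgebras}
The coalgebras of an accessible lex comonad on a topos form a topos.
The forgetful functor is conservative and preserves colimits and finite limits.
\end{lemma}

\section{Totalizations of pro-spaces}

In this section all pro-spaces are pointed.

\begin{defi}[Convergence]
A cosimplicial pro-space $X^\bullet$ is \emph{convergent} if the canonical map
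\[
|C(X^\bullet;A)|\longrightarrow C(\Tot X^\bullet;A)
\]
is invertible for every bounded above spectrum $A$.
Here $\Tot$ is computed in pro-spaces.
\end{defi}

\begin{rem}[Comparison with cosimplicial spaces]
This is a form of pro-convergence of the homology spectral sequence.
For cosimplicial spaces, its convergence was studied by Anderson~\cite{Anderson}, Bousfield~\cite{Bousfield} and Shipley~\cite{Shipley}.
We follow the classical strategy of reducing to the Eilenberg--Moore theorem.
We give a full proof because our objects are not of finite type, and our hypotheses hold only up to pro-isomorphism.
\end{rem}

\subsection{The Eilenberg--Moore theorem}

A cospan $Y\to B\leftarrow Z$ defines a cosimplicial object $Y\times B^\bullet\times Z$ with totalization $Y\times_BZ$.
Its codegeneracies forget a factor $B$.
The theorem of Eilenberg and Moore~\cite{EM}, in the form given by Rector~\cite{Rector}, states that if $Y,B,Z$ are spaces and $B$ is simply connected, then integral chains preserve this totalization.

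\begin{lemma}
\label{lem:EM}
For a cospan of pro-spaces with $B$ simply connected, $Y\times B^\bullet\times Z$ is convergent.
\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:basic}, there is a level representation in which the $B_i$ are simply connected.
The comparison map is the filtered colimit of the levelwise ones, so we may assume that $Y,B,Z$ are spaces.

On integral chains, the fiber of the map $\Tot_s\to\Tot_{s-1}$ between partial totalizations is
$\Sigma^{-s}C_*(Y)\otimes\widetilde C_*(B)^{\otimes s}\otimes C_*(Z)$, which is $s$-connective.
By the Eilenberg--Moore theorem, the fiber of
\[
\Sigma^\infty_+(Y\times_BZ)\longrightarrow\Tot_s\Sigma^\infty_+(Y\times B^\bullet\times Z)
\]
therefore has no homology below degree $s$.
It is bounded below, because $\Tot_s$ is a finite limit, so it is $s$-connective.
Let $A\in\Sp_{\leq k}$ and apply $\map(-,A)$.
We find that the $s$-skeleton of $|C(Y\times B^\bullet\times Z;A)|$ maps to $C(Y\times_BZ;A)$ with cofiber in $\Sp_{\leq k-s}$.
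Now let $s$ tend to infinity.
\end{proof}

\begin{lemma}[Stability of convergence]
\label{lem:stability}
\leavevmode
\begin{enumerate}
\item Convergent objects are stable under cofiltered limits.
\item They are stable under finite products.
\item Let $Y^\bullet\to B^\bullet\leftarrow Z^\bullet$ be a cospan of convergent objects.
If all terms of $B^\bullet$ and $\Tot B^\bullet$ are simply connected, then the pullback is convergent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both sides of the comparison map take cofiltered limits to filtered colimits.

\smallskip\noindent
(b) For a pro-space $Z=\{Z_j\}$ we have $C(Y\times Z;A)=\colim_jC(Y;A^{Z_j})$, naturally in $Y$.
The spectra $A^{Z_j}$ are bounded above.
So if $Y^\bullet$ is convergent, then $|C(Y^\bullet\times Z;A)|\simeq C(\Tot Y^\bullet\times Z;A)$ for every $Z$.
Apply this in each variable, and use that $\Delta^{op}$ is sifted.

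\smallskip\noindent
(c) Let $Y,B,Z$ be the totalizations.
Using Lemma~\ref{lem:EM}, then (b), then Lemma~\ref{lem:EM} again, we get
\begin{align*}
\colim_sC(Y^s\times_{B^s}Z^s;A)
&\simeq\colim_t\colim_sC\big(Y^s\times(B^s)^{\times t}\times Z^s;A\big)\\
&\simeq\colim_tC(Y\times B^{\times t}\times Z;A)\ \simeq\ C(Y\times_BZ;A).\qedhere
\end{align*}
\end{proof}

\subsection{Connectivity of cubes}

For a finite set $I$, an \emph{$I$-cube} is a contravariant functor $X$ on the poset of subsets of $I$.
For $S\subset I$, we denote the total fiber of the face spanned by the subsets of $S$ by
\[
\partial_SX=\fib\Big(X(S)\to\lim_{R\subsetneq S}X(R)\Big).
\]

\begin{defi}[Weight]
A cube $D$ of pro-spectra has \emph{weight $\geq a$} if $\partial_SD$ is $(|S|+a)$-connective for every $S\subset I$.
\end{defi}

\begin{lemma}
\label{lem:weight}
Let $D$ and $D'$ be $I$-cubes of weights $\geq a$ and $\geq a'$.
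Then the vertices of $D$ are $a$-connective, and the vertexwise product $D\otimes D'$ has weight $\geq a+a'$.
\end{lemma}
\begin{proof}
For a pro-spectrum $P$, let $e_S(P)$ be the right Kan extension of $P$ from the vertex $S$.
Its value at $R$ is $P$ if $R\supset S$, and $0$ otherwise.
We have $\partial_Se_S(P)=P$ and $\partial_Re_S(P)=0$ for $R\neq S$.

List the subsets of $I$ in an order refining inclusion.
If a cube $G$ vanishes on the subsets preceding $S$, then $\partial_SG=G(S)$.
Moreover, the fiber of $G\to e_S(G(S))$ vanishes on these subsets and on $S$, and it has the same $\partial_R$ as $G$ for $R\neq S$.
By induction, $D$ is a finite extension of the cubes $e_S(\partial_SD)$.
This proves the first statement.
The second follows from $e_S(P)\otimes e_{S'}(P')=e_{S\cup S'}(P\otimes P')$ and $|S\cup S'|\leq|S|+|S'|$.
\end{proof}

The next result plays the role of the higher Blakers--Massey theorem of~\cite{Goodwillie}.

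\begin{prop}
\label{prop:cubes}
Let $X$ be an $I$-cube of simply connected pro-spaces such that $\Sigma^\infty X$ has weight $\geq1$.
\begin{enumerate}
\item The total fiber $\partial_IX$ is simply connected and $|I|$-connected.
\item The pro-space $\lim_{S\subsetneq I}X(S)$ is simply connected.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Suppose more generally that $\Sigma^\infty X$ has weight $\geq a$, with $a\geq1$.
Fix $i\in I$ and define $(I\setminus\{i\})$-cubes by
\[
E(S)=X(S\cup\{i\}),\qquad B(S)=X(S),\qquad F=\fib(E\to B).
\]
We claim that the vertices of $F$ are simply connected and that $\Sigma^\infty F$ has weight $\geq a+1$.

Let $Q$ be the fiber of $\Sigma^\infty E\to\Sigma^\infty B$.
Then $\partial_SQ=\partial_{S\cup\{i\}}\Sigma^\infty X$, so $Q$ has weight $\geq a+1$.
Its vertices are $2$-connective by Lemma~\ref{lem:weight}, and those of $F$ are simply connected by Lemma~\ref{lem:basic}(b).

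The map of cospans from $E\to B\leftarrow1$ to $B\to B\leftarrow1$ gives a cosimplicial cube
\[
G^t=\fib\big(\Sigma^\infty_+(E\times B^{\times t})\to\Sigma^\infty_+(B\times B^{\times t})\big),
\]
coaugmented by $\Sigma^\infty F$.
Let $A\in\Sp_{\leq0}$.
Lemma~\ref{lem:EM}, applied to both cospans at every vertex, gives
\[
C(\partial_S\Sigma^\infty F;A)\simeq|C(\partial_SG^\bullet;A)|.
\]
The total fiber of the codegeneracies out of $G^t$ is $Q\otimes(\Sigma^\infty B)^{\otimes t}$, which has weight $\geq a+1+ta$ by Lemma~\ref{lem:weight}.
So the $t$-th cofiber of the skeletal filtration has no homotopy above degree
\[
t-(|S|+a+1+ta)\ \leq\ -(|S|+a+1).
\]
The claim follows from~\eqref{eq:connective}.

Applying the claim $|I|$ times, we find that $\partial_IX$ is simply connected and that its suspension spectrum is $(|I|+1)$-connective.
We conclude by Lemma~\ref{lem:basic}(c).

\smallskip\noindent
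(b) For a downward closed family $\mathcal U$ of subsets, let $X(\mathcal U)$ be the limit of $X$ over $\mathcal U$.
If $S$ is maximal in $\mathcal U$, then $X(\mathcal U)\to X(\mathcal U\setminus\{S\})$ is a base change of $X(S)\to\lim_{R\subsetneq S}X(R)$.
Its fiber $\partial_SX$ is simply connected by (a).
By Lemma~\ref{lem:basic}(a) and induction, every $X(\mathcal U)$ is simply connected.
\end{proof}

\subsection{A convergence condition}

For a pro-space $E$ and a finite simplicial set $K$, let $E^K$ be the cosimplicial pro-space $s\mapsto E^{K_s}$.
Its totalization is the cotensor $E^{|K|}$.
For a map $g:E\to B$ and a subcomplex $K\subset\Delta^n$, we put
\[
P_K(g)=E^K\times_{B^K}B^{\Delta^n}.
\]

\begin{lemma}
\label{lem:cells}
Let $n\geq1$ and let $g:E\to B$ be a map of simply connected pro-spaces with $n$-connected fiber.
Then $P_K(g)$ is convergent for all $K\subset\Delta^n$.
Its terms are simply connected, and so is its totalization if $K\subset\partial\Delta^n$.
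\end{lemma}
\begin{proof}
Each term is a finite product of copies of $E$ and $B$.
The totalization maps to $B$ with fiber $F^{|K|}$, where $F$ is the fiber of $g$.
We may assume that $F$ is levelwise $n$-connected, so $F^{|K|}$ is simply connected when $\dim K<n$.
Lemma~\ref{lem:basic}(a) then gives the last statement.

Suppose that $K$ is a face of $\Delta^n$, possibly $\Delta^n$ itself, and let $v$ be a vertex of $K$.
The inequalities $j\geq\min(j,v)\leq v$ define simplicial homotopies contracting the pair $(\Delta^n,K)$ to $(\Delta^0,\Delta^0)$.
Now $P_K(g)$ is obtained from this pair by applying degreewise a functor defined on pairs of finite sets, and any functor preserves simplicial homotopies.
So the comparison map of $P_K(g)$ is isomorphic to that of the constant object $E$, which is invertible.
The same argument applies to $K=\emptyset$, with the constant object $B$.

Any other $K$ is a union $K'\cup K''$ of strictly smaller subcomplexes.
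Then $P_K(g)$ is the pullback of $P_{K'}(g)$ and $P_{K''}(g)$ over $P_{K'\cap K''}(g)$.
It is convergent by induction and Lemma~\ref{lem:stability}(c).
\end{proof}

\begin{thm}[Convergence]
\label{thm:convergence}
Let $X^\bullet$ be a cosimplicial pointed pro-space with simply connected terms.
Suppose that $N_sC(X^\bullet;A)\in\Sp_{\leq-s-1}$ for all $s\geq1$ and $A\in\Sp_{\leq0}$.
Then $X^\bullet$ is convergent.
\end{thm}
\begin{proof}
The codegeneracies out of $X^n$ form a $\{1,\dots,n\}$-cube $S\mapsto X^{|S|}$.
The limit over the proper subsets is the matching object $B_n$.
For $S\neq\emptyset$ we have $C(\partial_S\Sigma^\infty X;A)=N_{|S|}C(X^\bullet;A)$.
So the suspension spectrum of this cube has weight $\geq1$.
By Proposition~\ref{prop:cubes}, $B_n$ is simply connected and the matching map $g_n:X^n\to B_n$ has $n$-connected fiber.

Let $R_nX$ be the right Kan extension of the restriction of $X^\bullet$ to $\Delta_{\leq n}$.
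Then $R_0X$ is constant and $X^\bullet=\lim_nR_nX$.
The dual of the skeletal filtration (see~\cite{RV}) gives cartesian squares
\[
\begin{tikzcd}
R_nX\ar[r]\ar[d]&P_{\Delta^n}(g_n)\ar[d]\\
R_{n-1}X\ar[r]&P_{\partial\Delta^n}(g_n).
\end{tikzcd}
\]
By Lemma~\ref{lem:cells}, Lemma~\ref{lem:stability}(c) and induction, every $R_nX$ is convergent.
So is their limit, by Lemma~\ref{lem:stability}(a).
\end{proof}

\section{The topos of a lex monad}

\subsection{The cobar construction}

We fix an accessible lex monad $T$ on $\cS$ with an augmentation $\epsilon:T\to\id$.
The category $\Alg(T)$ of its algebras is presentable.
Let $L\dashv U$ be the free and forgetful functors.
Restriction along $\epsilon$ is an accessible limit-preserving functor $\epsilon^*:\cS\to\Alg(T)$, so it has a left adjoint $\epsilon_!$.
We have $U\epsilon^*=\id$, hence $\epsilon_!L=\id$.

The functor $N=\epsilon_!\epsilon^*$ is an accessible comonad on $\cS$.
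Every algebra $B$ is the colimit of its bar resolution $(LU)^{\bullet+1}B=LT^\bullet UB$.
Therefore
\[
N=|\epsilon_!(LU)^{\bullet+1}\epsilon^*|=|T^\bullet|,
\]
where the degeneracies of $T^\bullet$ insert the unit of $T$.
The simplicial lex functor $T^\bullet$ corresponds to a cosimplicial pro-space $X^\bullet$, which is pointed by the counit $N\to\id$.

Let $\nu:N\to M$ be the reflection of $N$ into $\Lex$ (Lemma~\ref{lem:lex-reflective}).
By Lemma~\ref{lem:reflection}, $M$ is a comonad and $\nu$ is a morphism of comonads.
The cocone $T^\bullet\to N\to M$ is a colimit in $\Lex$, so $M$ is the functor of the pro-space $\Tot X^\bullet$.

\begin{defi}[Cobar topos]
The \emph{cobar topos} $\cE_T$ is the topos of $M$-coalgebras (Lemma~\ref{lem:coalgebras}).
Its point $p$ is given by the forgetful functor $p^*$ and the cofree functor $p_*$.
\end{defi}

\begin{rem}[Loop spaces and desuspensions]
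If $T=\Map(Z,-)$ for a connected pointed space $Z$, then $M=\Map(\Omega Z,-)$ and $\cE_T=\cS_{/Z}$.
In general, the passage from $T$ to $M$ is modeled on bar--cobar duality~\cite[5.2.2]{HA}, for the substitution tensor.
The same pattern, with the wedge sum as monoidal product, is used to desuspend coherent co-H-spaces~\cite{Hopkins,KSV}.
\end{rem}

\begin{lemma}
\label{lem:Phi}
There is an adjunction $\Phi:\Alg(T)\rightleftarrows\cE_T:\Psi$ with the following properties:
\begin{enumerate}
\item $p^*\Phi=\epsilon_!$ and $\Psi p_*=\epsilon^*$;
\item $\Phi L=\Gamma^*$ and $U\Psi=\Gamma_*$;
\item the map $N=p^*\Phi\Psi p_*\to p^*p_*=M$ induced by the counit is $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The functor $\epsilon_!$ lifts canonically to $N$-coalgebras.
Let $\Phi$ be this lift followed by corestriction along $\nu$.
Then $p^*\Phi=\epsilon_!$.
Since $p^*$ is conservative and preserves colimits, $\Phi$ preserves colimits and has a right adjoint $\Psi$.
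Passing to right adjoints gives $\Psi p_*=\epsilon^*$.

\smallskip\noindent
(b) The functor $\Phi L$ preserves colimits, and it preserves the terminal object because $p^*\Phi L=\id$.
This characterizes $\Gamma^*$.

\smallskip\noindent
(c) A transformation $\epsilon_!\epsilon^*\to M$ is determined by its transpose $\epsilon_!\to M\epsilon_!$.
By a triangle identity for $\Phi\dashv\Psi$, the transpose of the map in the statement is the coaction $p^*\Phi\to p^*p_*p^*\Phi$.
By definition of $\Phi$, this coaction is the transpose of $\nu$.
\end{proof}

The unit of $\Phi\dashv\Psi$ gives a morphism of monads
\[
\varphi:T=UL\longrightarrow U\Psi\Phi L=\Gamma_*\Gamma^*.
\]
Its composite with the augmentation given by $p$ is induced by the unit of $\epsilon_!\dashv\epsilon^*$, so it is $\epsilon$.

\subsection{The shape of the cobar topos}

We now assume that the pro-space corresponding to $T$ is simply connected.
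Let $\overline T$ be the cofiber of $\id\to T$, acting on spectra.
It computes the reduced cohomology of this pro-space, so it sends $\Sp_{\leq k}$ to $\Sp_{\leq k-2}$.
Since $T$ is exact on spectra, the total cofiber of the cube of units ending at $T^sA$ is $\overline T{}^sA$, and
\begin{equation}
\label{eq:estimate}
A\in\Sp_{\leq k}\quad\Longrightarrow\quad\overline T{}^sA\in\Sp_{\leq k-2s}.
\end{equation}

\begin{lemma}
\label{lem:M}
For a bounded above spectrum $A$, the map $|T^\bullet A|\to MA$ is invertible, the colimit being taken in spectra.
\end{lemma}
\begin{proof}
Each $T^s$ fixes the $1$-truncated spaces, so the terms of $X^\bullet$ are simply connected.
We have $N_sC(X^\bullet;A)=\overline T{}^sA$, and $2s\geq s+1$ for $s\geq1$.
By~\eqref{eq:estimate}, Theorem~\ref{thm:convergence} applies.
\end{proof}

\begin{lemma}
\label{lem:simply-connected}
The shape of $\cE_T$ is simply connected.
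\end{lemma}
\begin{proof}
Let $G$ be an abelian group, viewed as a spectrum.
By Lemma~\ref{lem:M} and~\eqref{eq:estimate}, the cofiber of $G\to MG$ is in $\Sp_{\leq-1}$.
So $\id\to M$ is invertible on the underlying set of $G$.
Passing to retracts, it is invertible on all nonempty sets.

Let $K$ be a $1$-truncated space.
The cofree resolution of the coalgebra $\Gamma^*K$ gives $\Gamma_*\Gamma^*K=\Tot M^\bullet K$.
Each map $K\to M^sK$ has a retraction.
It is also invertible on loop spaces, since $M$ is lex and the loop spaces of $K$ are nonempty sets.
Hence it is an inclusion of components.
It is invertible for $s=0$, and a point of the totalization lies in each degree in the component of an image of its value in degree $0$.
Thus $K\to\Tot M^\bullet K$ is invertible.
\end{proof}

To compute the cohomology of $\cE_T$, we pass to spectrum objects.
For a presentable category $\cC$, recall that $\Sp(\cC)$ is the reflective subcategory of reduced excisive functors in the category of all functors from finite pointed spaces to $\cC$~\cite[1.4.2, 1.4.4]{HA}.
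A lex functor acts on spectrum objects by composition, and we keep the same name for this action.
This applies to $U,\epsilon^*,\Psi,p^*,p_*,\Gamma^*,\Gamma_*$, and to $L$, which is lex because $UL$ is.

The functors $\Phi$ and $\epsilon_!$ need not be lex.
We denote by $\Phi^\st$ and $\epsilon_!^\st=p^*\Phi^\st$ the left adjoints of $\Psi$ and $\epsilon^*$ on spectrum objects.
Explicitly, $\Phi^\st B$ is the reflection of $\Phi\circ B$ into $\Sp(\cE_T)$.
We need two observations.
\begin{enumerate}[label=(\roman*)]
\item If $B=LA$, then $\Phi\circ B=\Gamma^*A$ is already a spectrum object.
So $\Phi^\st LA=\Gamma^*A$, and $U$ sends the unit $LA\to\Psi\Phi^\st LA$ to $\varphi:TA\to\Gamma_*\Gamma^*A$.
\item For $B$ in $\Sp(\Alg(T))$, the bar resolution $LT^\bullet UB\to B$ is a pointwise colimit diagram of spectrum objects.
So it is a colimit diagram in $\Sp(\Alg(T))$.
\end{enumerate}

\begin{lemma}[Trivial algebras]
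\label{lem:trivial}
If $A$ is a bounded above spectrum, the unit of $\Phi^\st\dashv\Psi$ is invertible at $\epsilon^*A$.
\end{lemma}
\begin{proof}
Put $B=\epsilon^*A=\Psi p_*A$.
By a triangle identity, it is enough to show that the counit $\Phi^\st B\to p_*A$ is invertible.
By (i) and (ii), $\Phi^\st B$ is the colimit of $\Phi\circ LT^\bullet UB$ in $\Sp(\cE_T)$, and the counit is induced by the cocone
\[
\Phi\circ LT^\bullet UB\longrightarrow\Phi\circ B\longrightarrow p_*A.
\]
On spectrum objects, $p^*$ is conservative and preserves colimits.
By Lemma~\ref{lem:Phi}(c), it sends the counit to the map $|T^\bullet A|\to MA$, which is invertible by Lemma~\ref{lem:M}.
\end{proof}

\begin{lemma}
\label{lem:approximation}
Let $B$ be in $\Sp(\Alg(T))$ with $UB\in\Sp_{\leq k}$, and let $B'$ be the fiber of the unit $B\to\epsilon^*\epsilon_!^\st B$.
Then $\epsilon_!^\st B\in\Sp_{\leq k}$ and $UB'\in\Sp_{\leq k-2}$.
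\end{lemma}
\begin{proof}
By (ii), $\epsilon_!^\st B=|T^\bullet UB|$.
The image of the unit under $U$ is the map $UB=\epsilon_!^\st LUB\to\epsilon_!^\st B$, by naturality along $LUB\to B$.
This is the inclusion of the $0$-skeleton.
The other cofibers of the skeletal filtration are the $\Sigma^s\overline T{}^sUB$ for $s\geq1$, which lie in $\Sp_{\leq k-s}$ by~\eqref{eq:estimate}.
So the cofiber of $UB\to\epsilon_!^\st B$ is in $\Sp_{\leq k-1}$, and both statements follow.
\end{proof}

\begin{thm}[Realization of monads]
\label{thm:monads}
Let $T$ be an augmented accessible lex monad on $\cS$ whose pro-space is simply connected.
Then the morphism of augmented monads $\varphi:T\to\Gamma_*\Gamma^*$ of the cobar topos is invertible on truncated spaces.
\end{thm}
\begin{proof}
For $B$ in $\Sp(\Alg(T))$, let $W(B)$ be the fiber of the map $UB\to U\Psi\Phi^\st B=\Gamma_*\Phi^\st B$ given by the unit.
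The functor $W$ is exact.

Suppose that $UB\in\Sp_{\leq k}$.
By Lemma~\ref{lem:approximation}, $p^*\Phi^\st B\in\Sp_{\leq k}$.
Since $p^*$ is lex and conservative, the object $\Omega^{\infty+k+1}\Phi^\st B$ of $\cE_T$ is terminal.
Hence $\Gamma_*\Phi^\st B$ is in $\Sp_{\leq k}$, and so is $W(B)$.

On the other hand, $W(\epsilon^*\epsilon_!^\st B)=0$ by Lemma~\ref{lem:trivial}.
So $W(B)\simeq W(B')$, where $B'$ is as in Lemma~\ref{lem:approximation} and $UB'\in\Sp_{\leq k-2}$.
Iterating, we get $W(B)\in\Sp_{\leq k-2j}$ for all $j$, that is, $W(B)=0$.

Take $B=LA$ with $A$ bounded above.
By (i), $\varphi:TA\to\Gamma_*\Gamma^*A$ is invertible.
The two pro-spaces are simply connected by hypothesis and Lemma~\ref{lem:simply-connected}.
We conclude by Lemma~\ref{lem:basic}(d).
\end{proof}

\subsection{The realization criterion}

\begin{thm}[Realization of shapes]
\label{thm:main}
For a simply connected pointed pro-space $X$, the following conditions are equivalent:
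\begin{enumerate}
\item $X$ is weakly equivalent to the shape of a pointed topos;
\item the restriction of $T_X$ to $\Str$ has a monad structure for which the base point $T_X\to\id$ is a morphism of monads.
\end{enumerate}
\end{thm}
\begin{proof}
The augmented monad $\Gamma_*\Gamma^*$ of a pointed topos restricts to $\Str$, so (a) implies (b).
Assume (b).
By Lemma~\ref{lem:extension}, we may suppose that $T=T_X$ is an augmented monad on all of $\cS$.
This does not affect simple connectivity, by Lemma~\ref{lem:connected}(a).
Then $X$ is weakly equivalent to the shape of $(\cE_T,p)$ by Theorem~\ref{thm:monads}.
\end{proof}

\begin{rem}[Remaining cases]
\label{rem:limits}
Simple connectivity is used in Lemma~\ref{lem:EM} and in~\eqref{eq:estimate}, and the augmentation is needed to define $\cE_T$.
We do not know whether an accessible lex monad without these properties always comes from a topos.
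We also make no claim about $\varphi$ on spaces which are not truncated.
\end{rem}

\section{Applications}

\subsection{Construction of shapes}

\subsubsection{Example: pro-spaces of finite type}

\begin{prop}
\label{prop:finite-type}
Let $X=\{X_i\}$ be a simply connected pointed pro-space such that each $X_i$ is a CW complex with finite skeleta.
Then $X$ is weakly equivalent to the shape of a pointed topos.
\end{prop}
\begin{proof}
Consider the lex endofunctors of $\Str$ which, for every $m$, preserve filtered colimits of $m$-truncated spaces.
They form a monoidal category with pointwise filtered colimits, and composition preserves these colimits in each variable.
Hence filtered colimits of monads in this category are computed on the underlying functors~\cite[3.2.3.1]{HA}.
The functors $\Map(X_i,-)$ belong to it, and the diagonals and base points make them into a filtered diagram of augmented monads.
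Its colimit is the restriction of $T_X$, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsubsection{Example: localization at a set of primes}

For a subring $R\subset\mathbb Q$ and a simply connected pointed pro-space $X$, let $X_R$ be the levelwise $R$-localization of a levelwise simply connected representative.

\begin{thm}[Localization of shapes]
\label{thm:localization}
If the shape $X$ of a pointed topos is simply connected, then $X_R$ is weakly equivalent to the shape of a pointed topos.
\end{thm}
\begin{proof}
Let $\cV$ be the category of pro-objects in simply connected truncated pointed spaces.
It embeds contravariantly in the category of endofunctors of $\Str$ over $\id$.
Its image consists of the restrictions of the $T_Y$ with $Y$ simply connected, so it is stable under composition.
Thus $\cV$ is monoidal, and its coalgebras are the augmented monads of Theorem~\ref{thm:main}(b).
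Levelwise localization commutes with truncations.
It is a reflection of $\cV$ onto the subcategory $\cV_0$ of pro-objects in $R$-local spaces.
By Lemma~\ref{lem:reflection} and Theorem~\ref{thm:main}, it is enough to show that $\cV_0$ is stable under composition.

Let $\mathbb S_R$ be the $R$-local sphere spectrum.
Call a bounded above spectrum $A$ \emph{null} if $\map(\mathbb S_R,A)=0$.
For $Y$ in $\cV$ and any $A$, we have
\[
C(\Sigma^\infty Y_R;A)=C\big(\Sigma^\infty Y;\map(\mathbb S_R,A)\big).
\]
So if $Y$ is in $\cV_0$, then $A\to T_YA$ is invertible for all null $A$.
Conversely, suppose that $Y$ has this property.
For any bounded above $A$, the cofiber of $\map(\mathbb S_R,A)\to A$ is null.
The formula then shows that $Y\to Y_R$ is invertible on cohomology, so it is invertible in $\cV$ by Lemma~\ref{lem:basic}(d).
Thus $\cV_0$ consists of the functors which fix all null spectra, and this condition is stable under composition.
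\end{proof}

\subsubsection{Example: suspensions}
\label{ex:suspensions}

For suspensions, a realization is given directly by Artin gluing.
Let $Z$ be any pro-space.
The category of triples $(P,Q,Q\to T_ZP)$, with $P$ and $Q$ spaces, is the category of coalgebras of the lex comonad $(P,Q)\mapsto(P,Q\times T_ZP)$ on $\cS\times\cS$.
So it is a topos.
The constant sheaf on $K$ is $(K,K,K\to T_ZK)$, and its space of global sections is $K\times_{T_ZK}K$.
Hence the shape of this topos is the unreduced suspension of $Z$.

In particular, let $G$ be any pro-abelian group and $n\geq2$.
Taking $Z=K(G,n-1)$, we obtain an $(n-1)$-connected shape with $\pi_n=G$.

\subsection{Obstructions to realization}

The monad structure of a shape constrains its cup products.
We make this explicit for vector spaces over $k=\FF_p$.
In this subsection, topoi need not be pointed.
The groups $H^a(X;A)=\pi_0T_XK(A,a)$ and their cup products depend only on the weak equivalence class of $X$.

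\begin{lemma}[Infinite sums of products]
\label{lem:products}
Let $X$ be weakly equivalent to the shape of a topos.
To a class $u\in H^a(X;A)$ and a linear map $f:A\to H^b(X;W)$, one can associate a class $\langle u,f\rangle\in H^{a+b}(X;W)$ such that:
\begin{enumerate}
\item $\langle u,f\rangle$ is linear in $f$ and natural in the vector space $W$;
\item if $f(x)=m(x\otimes-)_*v$ for some $v\in H^b(X;B)$ and $m:A\otimes B\to W$, then $\langle u,f\rangle=\pm m_*(u\cup v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the homotopy category of sheaves of $k$-module spectra on the topos.
The class $u$ is a morphism $\Gamma^*k\to\Sigma^a\Gamma^*A$, and the cup product is the tensor product of morphisms.
Since $\Gamma^*$ preserves direct sums, morphisms $\Gamma^*A\to\Sigma^b\Gamma^*W$ correspond bijectively to linear maps $A\to H^b(X;W)$.
Let $\langle u,f\rangle$ be the composite of $u$ with the $a$-fold suspension of the morphism corresponding to $f$.
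Then (a) is clear.
In (b), this morphism is $m\circ(\id\otimes v)$.
\end{proof}

\subsubsection{Example: Eilenberg--Mac Lane towers}

\begin{thm}[Eilenberg--Mac Lane towers]
\label{thm:towers}
Let $V=(V_0\leftarrow V_1\leftarrow\cdots)$ be a tower of $\FF_p$-vector spaces and $n\geq2$.
Then $K(V,n)$ is weakly equivalent to the shape of a topos if and only if $V$ is pro-isomorphic to a constant tower or to a tower of finite vector spaces.
\end{thm}
\begin{proof}
A constant tower is realized by a slice of $\cS$, and a tower of finite vector spaces by Proposition~\ref{prop:finite-type}.
Conversely, suppose that $X=K(V,n)$ is weakly equivalent to a shape.

We use the following test maps.
For $x,y\in V_j$, let $g_{x,y}:S^n\times S^n\to K(V_j,n)$ classify $xe_1+ye_2$, where $e_1,e_2$ are the standard cohomology classes of degree $n$.
It pulls back the square of the tautological class to $(x\otimes y\pm y\otimes x)\,e_1e_2$.

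\smallskip
We first prove that $V$ satisfies the Mittag-Leffler condition.
Fix $i$, and let $I_l$ be the image of $V_l$ in $V_i$ for $l\geq i$.
Suppose that this chain does not stabilize.
Then every $I_l$ has infinite dimension, and there are $r(l)>l$ with $\dim I_l/I_{r(l)}\geq2$.
Choose linearly independent vectors $x_l\in I_l$ and extend them to a basis of $V_i$.
Let $x_l^*$ be the corresponding coordinate forms, and define
\[
m:V_i\otimes V_i\longrightarrow\bigoplus_lV_i/I_{r(l)},\qquad m(x\otimes y)=\big(x_l^*(x)\,y\big)_l.
\]
Let $u\in H^n(X;V_i)$ be the tautological class.
The map $m(x_l\otimes-)$ vanishes on $I_{r(l)}$, so it kills $u$.
For the other basis vectors $x$, the map $m(x\otimes-)$ is zero.
By Lemma~\ref{lem:products}, $m_*(u\cup u)=\pm\langle u,0\rangle=0$.
So this class vanishes on some $K(V_l,n)$, and the test maps show that $m(x\otimes y\pm y\otimes x)=0$ for all $x,y\in I_l$.
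Take $x=x_l$ and $y\in I_l$ outside $I_{r(l)}+kx_l$.
The $l$-th component is then the class of $y\pm x_l^*(y)x_l$, which is not zero.
This is a contradiction.

\smallskip
Replacing each $V_i$ by the stable image, we may now assume that the transition maps are onto.
Suppose that some $V_i$ is infinite and that infinitely many transition maps are not injective.
After reindexing, $V_0$ has infinite dimension and each $V_{l+1}\to V_l$ has a nonzero vector $y_l$ in its kernel.
Choose linear forms $\lambda_l$ on $V_{l+1}$ with $\lambda_l(y_l)=1$.
Choose a basis of $V_0$ containing distinct vectors $x_0,x_1,\dots$, with coordinate forms $x_l^*$.
We view linear forms as classes in $H^n(X;k)$.

Let $W=\bigoplus_lk$.
Define $f:V_0\to H^n(X;W)$ by sending $x_l$ to $\lambda_l$, placed in the $l$-th summand, and the other basis vectors to zero.
Let $u\in H^n(X;V_0)$ be the tautological class and $w=\langle u,f\rangle$.
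By Lemma~\ref{lem:products}, the $l$-th component of $w$ is $\pm x_l^*\cup\lambda_l$ for every $l$.
The class $w$ comes from some stage $K(V_l,n)$.
For this $l$, there is $j>l$ such that the class $x_l^*\cup\lambda_l$ on $K(V_j,n)$ is pulled back from $K(V_l,n)$.

Lift $x_l$ and $y_l$ to vectors $x,y\in V_j$.
Since $y$ maps to zero in $V_l$, the composite of $g_{x,y}$ with the projection to $K(V_l,n)$ factors through $S^n$ up to homotopy.
So $g_{x,y}$ kills $x_l^*\cup\lambda_l$.
But $x_l^*(x)=\lambda_l(y)=1$ and $x_l^*(y)=0$, so the pullback of this class is $e_1e_2\neq0$.
This contradiction shows that either all $V_i$ are finite or the tower is eventually constant.
\end{proof}

\subsubsection{Example: products and truncations of shapes}
\label{ex:products}

Fix $n\geq2$.
The space $K(\bigoplus_{\mathbb N}\FF_p,n)$ and the tower $\{K(\FF_p^{\,l},n)\}_l$ of coordinate projections are both weakly equivalent to shapes.
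By Theorem~\ref{thm:towers}, their product is not.
This product is a tower of countable $(n-1)$-connected complexes whose transition maps have sections.

Write this product as $K(V,n)$.
By~\ref{ex:suspensions}, the suspension of $K(V,n-1)$ is a shape, and its $n$-th Postnikov truncation is $K(V,n)$.
So a truncation of a simply connected shape need not be weakly equivalent to a shape.

\begin{table}[htbp]
\centering
\caption{Summary of the examples, up to weak equivalence}
\medskip
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
\emph{Simply connected pro-space}&\emph{Is it a shape?}&\emph{Reference}\\
\hline
system of complexes of finite type&always&Proposition~\ref{prop:finite-type}\\
\hline
localization of the shape of a pointed topos&always&Theorem~\ref{thm:localization}\\
\hline
suspension&always&\ref{ex:suspensions}\\
\hline
tower $K(V,n)$ over $\FF_p$&iff $V$ is constant or profinite&Theorem~\ref{thm:towers}\\
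\hline
product or truncation of shapes&not always&\ref{ex:products}\\
\hline
\end{tabular}
\end{table}

\end{document}
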